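\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\P{{\mathbf P}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\newcommand{\F}{\mathbf F}
\newcommand{\Fb}{\overline{\mathbf F}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[A converse to the Tsfasman--Vl\u{a}du\c{t}--Zink bound]
{A converse to the Tsfasman--Vl\u{a}du\c{t}--Zink bound for codes on
surfaces and higher dimensional varieties}
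\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether higher dimensional varieties can give better long codes than
curves. Goppa's bound, and its extensions by nef divisors and Seshadri
constants, are lower bounds for one invariant, which we call the stable distance.
We prove that a sequence of codes over $\F_q$ of rate $R$ and relative stable
distance $\delta>0$, on varieties of dimension sublinear in the length, satisfies
$R\leq\max\{1-\delta-1/A(q),\,(1-\delta)/2\}$, where $A(q)$ is Ihara's constant.
Thus, for the stable distance and $\delta\leq 1-2/A(q)$, the
Tsfasman--Vl\u{a}du\c{t}--Zink bound is the exact optimum over all dimensions.
The reason is that a rate above $(1-\delta)/2$ forces the varieties to be fibred
over curves with many rational points. We also bound from below, in terms of the
true parameters of the code, the degree of the variety and, for a surface, its
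sectional genus. This shows how far distance estimates based on the Weil bound
can go.
\end{abstract}

\maketitle

\section*{Introduction}

Applying Goppa's construction \cite{goppa} to curves with many rational points,
Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ} obtained long linear codes over
$\F_q$ of relative distance at least $\delta$ and rate
\begin{equation}\label{tvz}
R=1-\delta-\frac1{A(q)},
\end{equation}
where $A(q)$ is Ihara's constant. The construction makes sense on a variety of
any dimension \cite{manin}. Surfaces offer more points and many more line bundles
than curves, so one may hope that they improve on (\ref{tvz}).

For short lengths there is evidence in favour of surfaces. Following the idea of
Zarzar \cite{zarzar} that the Picard number should be small, Couvreur
\cite{couvreur} blew up the plane at non rational points and found codes over
$\F_7$ and $\F_9$ better than all those known at the time. Much less is known for
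long codes. General lower bounds for the minimum distance are due to Aubry, to
Hansen \cite{hansen} and to Couvreur, Lebacque and Perret; they are compared in
\cite{CLP}. The authors of \cite{CLP} point out that the asymptotic performance
of surfaces is unknown, and that there is no analogue for surfaces of the
criterion ``many points compared with the genus''. Since then, asymptotically good
codes have been built on ruled surfaces by Blache and Hallouin \cite{BH} and on
Siegel modular varieties by Maeda \cite{maeda}. We know of no general upper bound
on what higher dimensional varieties can achieve, apart from the bounds valid for
all codes.

Some care is needed to pose the question. By a theorem of Pellikaan, Shen and van
Wee \cite{PSW}, every linear code comes from some line bundle on some curve. So
the true minimum distance, taken alone, cannot separate curves from surfaces. The
content of (\ref{tvz}) is that the distance is \emph{guaranteed by geometry},
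through the fact that a section of $\L$ has at most $\deg\L$ zeros. This argument
applies equally to zeros of order $t$ of a section of $\L^t$. The same holds in
higher dimension for every argument which intersects the zero divisor with a nef
class. We call \emph{stable distance} the best estimate with this property
(Definition \ref{defstable}). It is at least as large as Goppa's bound, Aubry's
bound, Hansen's Seshadri bound and the bound of \cite{CLP}, whatever auxiliary
divisors are chosen.

Our main result is Theorem \ref{main}. Take codes of length $n\to\infty$ on
varieties of dimension $o(n)$, with limit rate $R$ and limit relative stable
distance $\delta>0$. If $R>(1-\delta)/2$, then the varieties dominate curves over
$\F_q$ whose genus $g$ and number $N$ of rational points satisfy
$$
g\to\infty \quad\textrm{and}\quad \limsup\frac gN\leq 1-\delta-R .
$$
Consequently,
\begin{equation}\label{intromain}
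R\leq\max\left\{1-\delta-\frac1{A(q)},\ \frac{1-\delta}2\right\}.
\end{equation}
For $\delta\leq1-2/A(q)$, the right hand side is (\ref{tvz}). In this range the
best rate over all dimensions is therefore determined, and curves attain it. For
a square $q$ the range is $0<\delta\leq 1-2/(\sqrt q-1)$. The varieties may be
singular away from the evaluation points and need not form a tower. The line
bundles need not be ample or nef.

Two further results concern the true minimum distance. Theorem \ref{thmdegree}
bounds from below the degree of a variety carrying a good code, and Theorem
\ref{thmgenus} does the same for the sectional genus of a surface. The latter
applies to the method of \cite{zarzar} and \cite{couvreur}, where points on the
members of a linear system are counted with the Weil bound. Asymptotically, this
method proves a relative distance $\delta$ only for rates up to
$\max\{(1-\delta)^2,(1-\delta)/\lfloor2\sqrt q\rfloor\}$. The questions that we
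leave open are listed in \S\ref{limits}.

The proof of (\ref{intromain}) has three steps. First, a large stable distance
forces the projective image of the variety to have small degree. Next, a variety
of small degree is fibred over a curve, so that the code becomes the space of
sections of a vector bundle on this curve. Finally, Frobenius pull--backs of the
bundle have sections vanishing to high order along many fibres, which brings the
genus of the curve into the estimate.

\subsection*{Outline of the article}
Section \ref{S1} introduces the stable distance and compares it with the degree.
The fibration is constructed in Section \ref{S2}. In Section \ref{S3} we study
the vector bundle and obtain an inequality valid for every length and every $q$.
The asymptotic theorems are deduced in Section \ref{S4}.

\section{Prerequisites}\label{S1}

\subsection{Notations}\label{notations}
The characteristic of $\F_q$ is $p$, and $\Fb$ is an algebraic closure of $\F_q$.
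Varieties are geometrically integral. We say that $X$ \emph{dominates} a curve $B$
if $B$ is smooth and projective over $\F_q$ and there is a dominant rational map
$X\dashrightarrow B$ over $\F_q$. The \emph{slope} of a vector bundle on $B$ is
its degree divided by its rank.

We use Bertini's theorems in the following forms, valid in all characteristics
(see \cite{jouanolou}, Th\'eor\`eme 6.3). The preimage of a general hyperplane
under a morphism from a variety, with image of dimension at least $2$, is
irreducible. A general linear section of a projective variety of degree $D$ is
integral of degree $D$ if its dimension is positive, and consists of $D$ reduced
points if its dimension is zero. If the variety is nondegenerate, then such a
section spans the linear space which cuts it out. In particular, the degree of a
nondegenerate variety exceeds its codimension.

\subsection{Algebraic Geometry codes and their stable distance}
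A \emph{triple} $(X,\L,S)$ consists of a normal projective variety $X$ over
$\F_q$, a line bundle $\L$ on $X$ with $h^0(X,\L)\geq2$, and a nonempty set $S$ of
smooth rational points of $X$. The associated code is the image of the evaluation
map from $V:=H^0(X,\L)$ to $\bigoplus_{P\in S}\L|_P$. We write
$$
n=\sharp S,\qquad k=\dim V,\qquad m=\dim X .
$$
Let $z$ be the largest number of zeros in $S$ of a nonzero element of $V$, and let
$d=n-z$. If $d>0$, then the code has parameters $[n,k,d]$, and $k\leq z+1$.

We denote by $Y\subset\P^{k-1}$ the closure of the image of the rational map
defined by $V$. It is a nondegenerate variety. Its dimension is denoted by
$\kappa$ and its degree by $D$. We have $1\leq\kappa\leq m$ and $k\leq D+\kappa$.

\begin{defn}\label{defstable}
A subset $T\subset S$ is a \emph{stable zero set} if there are an integer $t\geq1$
and a nonzero $s\in H^0(X,\L^t)$ such that $\ord_P s\geq t$ for all $P\in T$. Let
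$z^*$ be the largest size of a stable zero set. The \emph{stable distance} of the
triple is $d^*=n-z^*$.
\end{defn}

Taking $t=1$ gives $d\geq d^*$. On a curve we have $d^*\geq n-\deg\L$. The next
proposition is the usual argument in higher dimension.

\begin{prop}\label{nef}
Assume that $X$ is smooth. Let $\sigma$ be the blow up of $X_{\Fb}$ at $S$, with
exceptional divisors $E_P$. If $\Gamma$ is a real divisor such that
$\sigma^*\Gamma-\sum_{P\in S}E_P$ is nef, then $d^*\geq n-\Gamma^{m-1}.\L$.
\end{prop}

\begin{proof}
If $T$ is a stable zero set, then a positive multiple of
$\sigma^*\L-\sum_{P\in T}E_P$ is effective. Hence
$$
0\leq\Big(\sigma^*\Gamma-\sum_{P\in S}E_P\Big)^{m-1}.
\Big(\sigma^*\L-\sum_{P\in T}E_P\Big)=\Gamma^{m-1}.\L-\sharp T.\qedhere
$$
\end{proof}

Hansen's Seshadri bound \cite{hansen} is the case where $\Gamma$ is $\L$ divided
by its Seshadri constant at $S$. On a surface, the hypothesis holds if two members
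of $|\Gamma|$ without common component contain $S$. This is the bound of
\cite{CLP}, which includes Aubry's bound $n-(q+1)\L^2$ for very ample $\L$.

\subsection{The stable distance and the degree}
The next lemma counts sections by their initial exponents, as in the theory of
Okounkov bodies \cite{LM}.

\begin{lem}\label{degree}
Every subset of $S$ with fewer than $D$ elements is a stable zero set. In
particular, if $d^*>0$, then $D\leq z^*+1$.
\end{lem}

\begin{proof}
Let $V_t\subset H^0(X,\L^t)$ be spanned by the products of $t$ elements of $V$. It
is the part of degree $t$ of the coordinate ring of $Y$, so
$\dim V_t=Dt^\kappa/\kappa!+O(t^{\kappa-1})$.

Fix $P\in S$, local parameters at $P$ and a local generator of $\L$. Order the
monomials by total degree and then lexicographically. For a nonzero section $s$,
let $\nu(s)\in\Z_{\geq0}^m$ be the exponent of the least monomial in its
expansion. Its coordinates have sum $\ord_P s$. The codimension of
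$\{s:\ord_Ps\geq t\}$ in $V_t$ is therefore the number of values of $\nu$ on
$V_t\setminus\{0\}$ whose coordinates have sum less than $t$.

The same rule defines a valuation $\nu$ of $\F_q(X)$, and the values on
$V_t\setminus\{0\}$ lie in one coset of the group $\nu(\F_q(Y)^\times)\subset\Z^m$.
This group has rank at most $\kappa$, because functions with linearly independent
values are algebraically independent. So the projection onto some $\kappa$
coordinates is injective on each coset. The codimension is thus at most
$\binom{t-1+\kappa}{\kappa}=t^\kappa/\kappa!+O(t^{\kappa-1})$. For large $t$, fewer
than $D$ points impose fewer than $\dim V_t$ conditions.

If $z^*<n$, then $S$ has a subset of size $z^*+1$. It is not a stable zero set, so
$z^*+1\geq D$.
\end{proof}

\subsection{Bounds on the number of rational points of curves}
Let $N_q(g)$ be the largest number of rational points of a smooth projective curve
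of genus $g$ over $\F_q$. Ihara's constant is
$A(q)=\limsup_{g\to\infty}N_q(g)/g$. It is positive \cite{serre} and at most
$\sqrt q-1$ \cite{DV}, with equality when $q$ is a square \cite{ihara,TVZ}. In a
sequence of curves over $\F_q$ with genus $g$ and $N$ rational points,
\begin{equation}\label{ihara}
N\to\infty\quad\Longrightarrow\quad g\to\infty\ \textrm{ and }\ N\leq(A(q)+o(1))\,g .
\end{equation}
By Aubry and Perret \cite{AP}, a geometrically integral projective curve of
arithmetic genus $\pi$ has at most $q+1+\pi\lfloor2\sqrt q\rfloor$ rational points.

\subsection{Two forms of Clifford's theorem}

\begin{lem}\label{cliffsurf}
Let $\Sigma$ be a smooth projective surface over an algebraically closed field.
Let $H$ be an integral curve on $\Sigma$ with arithmetic genus $\pi$ and
$H^2\geq0$. Then
$$
h^0(\Sigma,H)\leq2+\max\{H^2/2,\ H^2-\pi\}.
$$
\end{lem}

\begin{proof}
Let $\M=\O_\Sigma(H)|_H$. We have $h^0(\Sigma,H)\leq1+h^0(\M)$ and
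$h^0(\M)-h^1(\M)=H^2+1-\pi$. This is enough if $h^0(\M)$ or $h^1(\M)$ is zero.
Otherwise, the bilinear map
$H^0(\M)\times H^0(\omega_H\otimes\M^{-1})\to H^0(\omega_H)$ has no zero divisors.
As the field is algebraically closed, this implies $h^0(\M)+h^1(\M)\leq\pi+1$, and
so $h^0(\M)\leq H^2/2+1$.
\end{proof}

The second form is a variant of Clifford's theorem for semistable bundles. The
induction below is modelled on Xiao's proof of that theorem, given in \cite{BGN}.

\begin{lem}\label{cliffbundle}
Let $\E$ be a globally generated vector bundle of positive degree on a smooth
projective curve of genus $g$. Let $\lambda$ be the largest slope of a nonzero
subbundle of $\E$. Then
$$
h^0(\E)\leq\rk\E+\deg\E\cdot\max\{1/2,\ 1-g/\lambda\}.
$$
\end{lem}

\begin{proof}
Call a bundle \emph{small} if its nonzero subbundles have slope at most $2g$ and
its quotient bundles have nonnegative degree. We first prove, by induction on the
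rank, that a small bundle $\G$ satisfies
\begin{equation}\label{small}
h^0(\G)\leq\rk\G+\tfrac12\deg\G .
\end{equation}
This is clear if $h^0(\G)=0$ and follows from Riemann--Roch if $h^1(\G)=0$. Assume
that both are positive. In rank $1$, (\ref{small}) is Clifford's theorem. In higher
rank, choose a nonzero proper subbundle $\G_1$ of largest degree, and of largest
rank among these. Set $\G_2=\G/\G_1$.

Since $\G$ has a section, $\deg\G_1\geq0$. A quotient of $\G_1$ of negative degree
would have a kernel of degree larger than $\deg\G_1$. So $\G_1$ is small. The
kernel of a nonzero map from $\G$ to the canonical bundle has degree at least
$\deg\G-(2g-2)$, so $\deg\G_2\leq2g-2$. The nonzero proper subbundles of $\G_2$
have negative degree, by the choice of $\G_1$. So $\G_2$ is small as well, and
(\ref{small}) follows from $h^0(\G)\leq h^0(\G_1)+h^0(\G_2)$.

Now let $\E'\subset\E$ be the part of the Harder--Narasimhan filtration with slopes
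larger than $2g$. Then $\E/\E'$ is small. Moreover $h^1(\E')=0$ and
$\deg\E'\leq\lambda\rk\E'$, so
$$
h^0(\E')=\rk\E'+\deg\E'-g\rk\E'\leq\rk\E'+(1-g/\lambda)\deg\E'.
$$
Add this to (\ref{small}) for $\E/\E'$.
\end{proof}

\section{Varieties of small degree}\label{S2}

\subsection{Earlier results}
It is a classical principle that a variety whose degree is less than about twice
its codimension is covered by rational curves of low degree. For surfaces, see
Hartshorne \cite{hartshorne} and Reid \cite{reid}. For higher dimensions, see
Horowitz \cite{horowitz}, Ionescu \cite{ionescu} and Knutsen, Novelli and Sarti
\cite{KNS}. We need a fibration over a curve which is defined over $\F_q$, for
varieties with arbitrary singularities and with constants independent of the
dimension. We give a proof, which resolves singularities only on surfaces.

In this section and the next one, $e\geq3$ is an integer.

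\subsection{The case of surfaces}

\begin{lem}\label{ruling}
Let $\Sigma$ be a smooth projective surface over an algebraically closed field,
with canonical class $K_\Sigma$. Let $H$ be a nef divisor such that
$$
H^2>e^3\quad\textrm{and}\quad K_\Sigma.H<-2H^2/e .
$$
Then there is a morphism $f$ from $\Sigma$ onto a smooth curve, of genus $g$ say,
whose general fibre $F$ is isomorphic to $\P^1$, and such that:
\begin{enumerate}[(i)]
\item\label{r1} $a:=H.F$ satisfies $1\leq a<e$;
\item\label{r2} $K_\Sigma.H+H^2/a\geq2a(g-1)$;
\item\label{r3} there is a proper closed subset $Z\subset\Sigma$ such that $f$
contracts every irreducible curve $\Gamma\not\subset Z$ with $H.\Gamma<e$. The same
$Z$ works after any extension of the base field.
\end{enumerate}
\end{lem}

\begin{proof}
We use the cone theorem and the classification of the extremal rays of a surface,
which hold in all characteristics (\cite{mori}, Chapters 1 and 2). Set $\tau=2/e$.
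The class $K_\Sigma+\tau H$ has negative product with $H$, so the pair
$(\Sigma,H)$ has the following property:
\begin{center}
$(*)$\qquad $H$ is nef and $K_\Sigma+\tau H$ is not pseudoeffective.
\end{center}
For any pair satisfying $(*)$, the class $K_\Sigma+\tau H$ is not nef. It is
nonnegative on the part of the cone of curves where $K_\Sigma\geq0$, so it is
negative on some $K_\Sigma$--negative extremal ray.

Suppose that this ray is spanned by a $(-1)$--curve $E$. Let
$\sigma:\Sigma\to\Sigma'$ be its contraction, and set $H'=\sigma_*H$ and $\mu=H.E$.
Then $H'$ is nef, ${H'}^2=H^2+\mu^2$, and
$$
K_\Sigma+\tau H=\sigma^*(K_{\Sigma'}+\tau H')+(1-\tau\mu)E
\quad\textrm{with}\quad 1-\tau\mu>0 .
$$
So $(\Sigma',H')$ satisfies $(*)$. After finitely many such steps we reach a pair
$(\Sigma_0,H_0)$ whose ray is spanned by a line of $\P^2$, or by a fibre $F$ of a
$\P^1$--bundle over a curve. In the first case $\deg H_0<3e/2$, so
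$H^2<9e^2/4<e^3$, which is excluded. The second case gives $f$, with $\tau a<2$. By
the Hodge index theorem $a\neq0$. This proves (\ref{r1}).

Let $C_0$ be a section of $\Sigma_0$ and $c=C_0^2$. Numerically, $H_0=aC_0+bF$ for
some $b$, and $K_{\Sigma_0}=-2C_0+(2g-2+c)F$. So (\ref{r2}) is an equality on
$\Sigma_0$. Undoing one contraction adds $\mu(1-\mu/a)$ to the left hand side. We
have $0\leq\mu\leq a$, since $E$ is a component of a fibre. This proves
(\ref{r2}).

Finally, $(H-eF)^2=H^2-2ea>0$ and $(H-eF).H>0$. By Riemann--Roch, a positive
multiple of $H-eF$ is equivalent to an effective divisor. Let $Z$ be its support.
If $\Gamma\not\subset Z$, then $H.\Gamma\geq eF.\Gamma$, which proves (\ref{r3}).
\end{proof}

\subsection{The case of arbitrary dimension}

\begin{prop}\label{fibration}
Let $Y\subset\P^{k-1}$ be a nondegenerate variety over $\F_q$, of dimension
$\kappa\geq1$ and degree $D$. Assume that
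$$
D>e^3\quad\textrm{and}\quad k>\kappa+\Big(\frac12+\frac1e\Big)D .
$$
Then $Y$ dominates a curve $B$ such that $\F_q(Y)$ is a regular extension of
$\F_q(B)$, and such that the closure of a general fibre has degree less than $e$.
If $\kappa\geq2$, then $Y$ is covered by rational curves.
\end{prop}

\begin{proof}
If $\kappa=1$, take for $B$ the normalisation of $Y$. Assume that $\kappa\geq2$. We
show that the surface sections of $Y$ are ruled, and that all the rulings come from
one fibration of $Y$.

We work with points in an algebraically closed field $\Omega$ of infinite
transcendence degree over $\Fb$. We write $\langle x,y,\ldots\rangle$ for the
algebraic closure of $\Fb(x,y,\ldots)$ in $\Omega$. Let $G$ be the Grassmannian of
linear subspaces of codimension $\kappa-2$ in $\P^{k-1}$. Those containing a point
$x$ form a Grassmannian $G_x$, of codimension $\kappa-2$ in $G$. Those containing
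two distinct points $x,y$ form a Grassmannian $G_{x,y}$, of codimension
$2(\kappa-2)$.

\medbreak
\noindent\textit{Step 1. The rulings.}
Let $\Lambda\in G$ be generic over $\Fb$. Let $\Sigma$ be a resolution of the
integral surface $Y\cap\Lambda$ over $\langle\Lambda\rangle$, and let $H$ be the
preimage of a general hyperplane. The curve $H$ is irreducible and generically
reduced, hence integral. We have $H^2=D$ and $h^0(\Sigma,H)\geq k-\kappa+2$. By
Lemma \ref{cliffsurf}, the arithmetic genus of $H$ satisfies $\pi<(1/2-1/e)D$.
Hence
$$
K_\Sigma.H=2\pi-2-D<-2D/e,
$$
and Lemma \ref{ruling} applies. Let $x$ be a generic point of $Y\cap\Lambda$ over
$\langle\Lambda\rangle$. Then \emph{exactly one irreducible curve of degree less
than $e$ in $Y\cap\Lambda$ contains $x$}, namely the image of the fibre through
$x$. We denote this rational curve by $F(\Lambda,x)$.

The pair $(\Lambda,x)$ is a generic point of the irreducible incidence variety in
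$G\times Y$. Equivalently, $x$ is generic in $Y$ and $\Lambda$ is generic in $G_x$
over $\langle x\rangle$. This gives the last assertion of the proposition.

Let $y$ be a generic point of $F=F(\Lambda,x)$ over $\langle\Lambda,x\rangle$. We
call $(\Lambda,x,y)$ a \emph{generic configuration}. By the uniqueness of $F$, any
two generic configurations are conjugate under $\Aut(\Omega/\Fb)$, and any two with
the same $x$ are conjugate under $\Aut(\Omega/\langle x\rangle)$. As $Y$ is defined
over $\F_q$, the group $\Aut(\Omega/\F_q)$ permutes the generic configurations.
Since $x$ and $y$ are independent generic points of the generic fibre of a ruling,
$(\Lambda,y,x)$ is also a generic configuration, with the same curve $F$.

\medbreak
\noindent\textit{Step 2. The transcendence degree $\rho$ of $\langle x,y\rangle$
over $\langle x\rangle$ is $\kappa-1$.}
The field $\langle\Lambda,x,y\rangle$ has transcendence degree $\dim G+3$ over
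$\Fb$. So the locus $\Theta$ of $\Lambda$ over $\langle x,y\rangle$ has dimension
$\dim G+3-\kappa-\rho$, that is, codimension $\rho-\kappa+1$ in $G_{x,y}$. Hence
$\rho$ is $\kappa-1$ or $\kappa$.

Assume that $\rho=\kappa$. Then $\Theta$ is a hypersurface of $G_{x,y}$, and in
particular $\kappa\geq3$. Let $G'$ be the Grassmannian of subspaces of codimension
$\kappa-3$. Choose $\Lambda'\in G'$ generic over $\langle\Lambda,x,y\rangle$ among
those containing $\Lambda$. It is generic in $G'$ over $\Fb$, so $U=Y\cap\Lambda'$
is an integral threefold of degree $D$.

In any member of $G'_{x,y}$, the hyperplanes through $x$ and $y$ form a projective
space of dimension $k-\kappa>0$ inside $G_{x,y}$. This space meets $\Theta$,
because a hypersurface of a Grassmannian is ample. Thus the irreducible variety
$$
\{(\Lambda_1,\Lambda'_1)\in\Theta\times G':\Lambda_1\subset\Lambda'_1\}
$$
maps onto $G'_{x,y}$. The pair $(\Lambda,\Lambda')$ is a generic point of it, so
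$\Lambda'$ is generic in $G'_{x,y}$ over $\langle x,y\rangle$. The transcendence
degree of $\langle\Lambda',x,y\rangle$ is then
$2\kappa+\dim G'-2(\kappa-3)=\dim G'+6$. Therefore $(x,y)$ is generic in
$U\times U$ over $\langle\Lambda'\rangle$.

Let $s$ be a form of degree $t\geq1$ over $\langle\Lambda',x\rangle$ whose
restriction to $U$ vanishes to order at least $et$ at the smooth point $x$. Since
$x\in F\subset U$ and $\deg F<e$, B\'ezout's theorem shows that $s$ vanishes on
$F$. Hence it vanishes at $y$, and hence on $U$. The Hilbert function of $U$ is
thus at most $\binom{et+2}3$. This gives $D\leq e^3$, a contradiction.

So $\rho=\kappa-1$, and $\Lambda$ is generic in $G_{x,y}$ over
$\langle x,y\rangle$.

\medbreak
\noindent\textit{Step 3. A divisor through $x$.}
Let $W_x\subset Y_\Omega$ be the locus of $y$ over $\langle x\rangle$. It is an
integral variety of dimension $\kappa-1$, and it contains $F$. By Step 1 it depends
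only on $x$. Define $W_y$ in the same way. We claim that $W_x=W_y$.

Suppose first that $F$ is not the line $(xy)$. If $W_x\neq W_y$, then $W_x\cap W_y$
has dimension at most $\kappa-2$. It is defined over $\langle x,y\rangle$, and
$\Lambda$ is the intersection of $\kappa-2$ generic hyperplanes containing $(xy)$.
So $W_x\cap W_y\cap\Lambda$ has only finitely many points outside $(xy)$. This is
absurd, since it contains $F$.

Suppose now that $F=(xy)$. Then $W_x$ is a cone with vertex $x$. As $\Lambda$ is
generic in $G_x$, it meets this cone along $\deg W_x$ distinct lines through $x$.
By the uniqueness of $F$, the cone $W_x$ is a linear space. Let $\Lambda_1$ be
generic in $G_y$ over $\langle x,y\rangle$. Then $W_x\cap\Lambda_1$ is a generic
line of $W_x$ through $y$. By uniqueness again, it equals $F(\Lambda_1,y)$, which
lies in $W_y$. Hence $W_x\subset W_y$, and the claim is proved.

\medbreak
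\noindent\textit{Step 4. The curve $B$.}
Consider the field
$$
\overline K=\{\varphi\in\Fb(Y):\varphi(x)=\varphi(y)\}.
$$
The divisor $W_x$ contains the generic point $x$, so it is not defined over $\Fb$.
Hence some ratio $w$ of its Chow coordinates is not in $\Fb$. As $W_x$ is fixed by
$\Aut(\Omega/\Fb(x))$, we have $w^{p^j}=\varphi(x)$ for some $j$ and some
nonconstant $\varphi\in\Fb(Y)$. An element of $\Aut(\Omega/\Fb)$ sending $x$ to $y$
sends $W_x$ to $W_y=W_x$, so it fixes $w$. Thus $\varphi\in\overline K$. On the
other hand, $\langle x,y\rangle$ has transcendence degree $2\kappa-1$, so a common
subfield of $\Fb(x)$ and $\Fb(y)$ has transcendence degree at most $1$. Hence
$\overline K$ has transcendence degree exactly $1$.

If $\psi\in\Fb(Y)$ is algebraic over $\overline K$, then
$\psi(y)\in\langle x\rangle$. So $\psi$ is constant on $F$, and $\psi(x)=\psi(y)$.
Thus $\overline K$ is algebraically closed in $\Fb(Y)$. By Step 1, it does not
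depend on the configuration and is stable under the Galois group of $\Fb/\F_q$. It
therefore descends to a subfield $K\subset\F_q(Y)$, algebraically closed in
$\F_q(Y)$, which is the function field of a curve $B$. The field $K^{1/p}$ has
degree $p$ over $K$ and is not contained in $\F_q(Y)$, so the two are linearly
disjoint over $K$. Hence $\F_q(Y)/K$ is separable, and so regular.

It remains to find the degree of the fibres. Let $b\in B(\Omega)$ be the image of
$x$, and let $Y_b$ be the closure of its fibre. It is integral and contains $F$.
The generic space $\Lambda$ meets every nonempty fibre over a point of $B(\Fb)$, so
$Y\cap\Lambda$ has dense image in $B$. Hence $b$ is transcendental over
$\langle\Lambda\rangle$, and $\Lambda$ is generic over $\langle b\rangle$. Then
$Y_b\cap\Lambda$ is an integral curve of degree $\deg Y_b$. It must be $F$, so
$\deg Y_b<e$.
\end{proof}

\section{Codes on a variety fibred over a curve}\label{S3}

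\subsection{Context and notations}
Let $(X,\L,S)$ be a triple. In \S\ref{rankdeg} and \S\ref{zeros} we assume that its
image $Y$ satisfies the hypotheses of Proposition \ref{fibration}. Let $B$ be the
curve given by that proposition, $g$ its genus and $N=\sharp B(\F_q)$. Let $a<e$ be
the degree of a general fibre of $Y\dashrightarrow B$. We have inclusions
$K=\F_q(B)\subset\F_q(Y)\subset\F_q(X)$.

\begin{defn}[The bundle $\E$]
Let $KV$ be the $K$--span of $V$ in the space of rational sections of $\L$. We
denote by $\E$ the $\O_B$--submodule of the constant sheaf $KV$ generated by $V$.
We denote by $r$ its rank and by $\lambda$ the largest slope of a nonzero
subbundle.
\end{defn}

The sheaf $\E$ is a globally generated vector bundle on $B$, and $k\leq h^0(\E)$.

\subsection{The rank and the degree of $\E$}\label{rankdeg}

\begin{lem}\label{bundle}
We have $r\leq\kappa+a-1$ and $0<\deg\E\leq D$.
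\end{lem}

\begin{proof}
We may extend the base field to $\Omega$. For general $b\in B(\Fb)$, the closure
$Y_b$ of the fibre is integral, of dimension $\kappa-1$ and degree $a$. The linear
forms on its span are the elements of the fibre $\E|_b$, so this span has dimension
$r-1$. Hence $r':=r-\kappa+1$ satisfies $1\leq r'\leq a$.

Let $v_1,\ldots,v_{\kappa-1}\in V\otimes\Omega$ be generic over $\Fb$. They cut out
on $Y$ an integral curve of degree $D$. Let $C$ be its normalisation, $\M$ the
pull--back of $\O(1)$ to $C$, and $h:C\to B$ the induced map. For general
$b\in B(\Fb)$, the $v_i$ cut out on $Y_b$ a set of $a$ reduced points, which span a
linear space of dimension $r'-1$. So $h$ is separable of degree $a$, and the
restriction map $\E\to h_*\M$ has generic rank $r'$.

Since $\kappa-1<r$ and $\E$ is globally generated on a curve, the $v_i$ are
linearly independent in every fibre of $\E$. They span a trivial subbundle. The
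quotient $\E'$ has rank $r'$ and degree $\deg\E$, and it injects into $h_*\M$.

Let $B'\to B$ be a Galois closure of $h$, of degree $\ell$. There are $a$ maps
$u_j:B'\to C$ over $B$, each of degree $\ell/a$. The pull--back of $\E'$ to $B'$
injects into $\bigoplus_ju_j^*\M$, and hence into the sum of some $r'$ of these
line bundles. Taking determinants gives $\ell\deg\E\leq r'D\ell/a\leq\ell D$.

Finally $h^0(\E)\geq k>\kappa+e^3/2>r$. A globally generated bundle of degree $0$
is trivial, so $\deg\E>0$.
\end{proof}

\subsection{Sections vanishing along fibres}\label{zeros}

\begin{prop}\label{slope}
We have $N\geq1$, and the following hold.
\begin{enumerate}[(i)]
\item\label{s1} If $d^*>0$, then $\lambda\leq1+Nz^*/n$.
\item\label{s2} If $d>0$, then $\lambda\leq g+Nz/n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f:X\dashrightarrow B$ be the map given by $K\subset\F_q(X)$. We first show
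that every $P\in S$ lies on a prime divisor $\Gamma_P$ of $X$ which $f$ maps to a
rational point $b(P)$ of $B$. If $f$ is defined at $P$, take a component through
$P$ of the fibre over $f(P)$. This is always the case when $g\geq1$, since a
rational map to an abelian variety is defined at every smooth point. Otherwise
$B\simeq\P^1$, and $f=u/w$ for coprime non units $u,w$ of the factorial ring
$\O_{X,P}$. Then take a component of $u=0$ through $P$, and $b(P)=0$. In particular
$N\geq1$.

Let $t\geq1$ be a power of $p$, and let $\Phi:B\to B$ be the absolute Frobenius map
of exponent $t$. Since $\F_q(Y)/K$ is separable, elements of $KV$ which are
linearly independent over $K$ have linearly independent $t$--th powers. So
$\Phi^*\E$ is identified with the $\O_B$--module of rational sections of $\L^t$
generated by the $v^t$, for $v\in V$.

Let $J\subset B(\F_q)$, viewed as a divisor. The bundle $(\Phi^*\E)(-tJ)$ has a
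subbundle of slope $t(\lambda-\sharp J)$. By Riemann--Roch, it has a nonzero
section $s$ as soon as
\begin{equation}\label{RR}
t(\lambda-\sharp J)>g-1 .
\end{equation}
Near any point of $B$, we can write $s=\sum_i\psi_iv_i^t$ with $v_i\in V$ and with
$\psi_i$ local sections of $\O_B(-tJ)$. Let $\Gamma$ be a prime divisor of $X$.
The map $f$ is defined at its generic point, and we use an expression of $s$ near
the image of this point. We get $\ord_\Gamma s\geq0$ in all cases, and
$\ord_\Gamma s\geq t$ if the image lies in $J$. Since $X$ is normal,
$s\in H^0(X,\L^t)$. Moreover, if $b(P)\in J$, then $s$ vanishes to order at least
$t$ along $\Gamma_P$, so $\ord_Ps\geq t$.

For every integer $j$ with $0\leq j\leq N$, some $J$ of size $j$ satisfies
$\sharp\, b^{-1}(J)\geq nj/N$: take the $j$ points with the largest preimages.

If $\sharp J<\lambda$, then (\ref{RR}) holds for large $t$, and $b^{-1}(J)$ is a
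stable zero set. If $d^*>0$, then $S$ is not a stable zero set, so $\lambda\leq N$.
Taking $j=\lceil\lambda\rceil-1$ gives $z^*\geq n(\lambda-1)/N$, which is
(\ref{s1}).

For (\ref{s2}) we may assume that $\lambda>g$. If
$\sharp J\leq\lceil\lambda-g\rceil$, then (\ref{RR}) holds with $t=1$. As $d>0$,
this forces $\lceil\lambda-g\rceil<N$. Taking $j=\lceil\lambda-g\rceil$ gives
$z\geq n(\lambda-g)/N$.
\end{proof}

\subsection{A bound for codes of any length}

\begin{thm}\label{finite}
Let $(X,\L,S)$ be any triple over $\F_q$, and let $e\geq3$ be an integer such that
\begin{equation}\label{hyp}
k>m+\max\Big\{e^3,\ \Big(\frac12+\frac1e\Big)D\Big\}.
\end{equation}
Then $Y$ is a curve or is covered by rational curves. Moreover, $X$ dominates a
curve of genus $g$ with $N$ rational points, and there is a real number
$\lambda>2g$ such that
$$
\frac g\lambda\leq1-\frac{k-m-e}D,\qquad \lambda\geq\frac k{m+e}-1,
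$$
$$
\lambda\leq1+\frac{Nz^*}n\ \textrm{ if }d^*>0,\qquad
\lambda\leq g+\frac{Nz}n\ \textrm{ if }d>0 .
$$
\end{thm}

\begin{proof}
We have $D\geq k-m>e^3$, so Proposition \ref{fibration} applies to $Y$. By Lemmas
\ref{bundle} and \ref{cliffbundle}, we have $r\leq m+e$ and
$$
k\leq r+\deg\E\cdot\max\{1/2,\ 1-g/\lambda\}\leq m+e+D\max\{1/2,\ 1-g/\lambda\}.
$$
Since $D/e>e$, condition (\ref{hyp}) gives $k>m+e+D/2$. So $1-g/\lambda>1/2$, which
proves $\lambda>2g$ and the first inequality. The second follows from
$k\leq r+\deg\E\leq r(1+\lambda)$. The last two are Proposition \ref{slope}.
\end{proof}

\section{Asymptotic parameters}\label{S4}

We now fix $q$ and consider sequences of triples with $n\to\infty$. The index of
the sequence is omitted from the notation.

\subsection{The best rate for a given stable distance}

\begin{thm}\label{main}
Consider a sequence of triples over $\F_q$ such that
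$$
m=o(n),\qquad k/n\to R,\qquad d^*/n\to\delta>0 .
$$
If $R>(1-\delta)/2$, then all but finitely many of the varieties dominate a curve,
and the genus $g$ and the number $N$ of rational points of these curves satisfy
$$
g\to\infty\quad\textrm{and}\quad\limsup g/N\leq1-\delta-R .
$$
In all cases,
$$
R\leq\max\left\{1-\delta-\frac1{A(q)},\ \frac{1-\delta}2\right\}.
$$
\end{thm}

\begin{proof}
Set $\varepsilon=1-\delta$ and assume that $R>\varepsilon/2$. Since $k\leq z^*+1$,
we have $\varepsilon\geq R>0$. Fix $e\geq3$ such that $(1/2+1/e)\varepsilon<R$. By
Lemma \ref{degree}, $D\leq(\varepsilon+o(1))n$. So (\ref{hyp}) holds for large $n$,
and Theorem \ref{finite} applies.

Since $m=o(k)$, we have $\lambda\to\infty$. From $\lambda\leq1+Nz^*/n$ we get
$N\to\infty$ and $\lambda/N\leq\varepsilon+o(1)$. We also have
$g/\lambda\leq1-R/\varepsilon+o(1)$. Multiplying these two inequalities gives
$$
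g/N\leq\varepsilon-R+o(1).
$$
By (\ref{ihara}), $g\to\infty$ and $1/A(q)\leq\varepsilon-R$.
\end{proof}

\begin{cor}\label{optimal}
Let $0<\delta\leq1-2/A(q)$. Among all sequences of triples with $m=o(n)$ and
$d^*/n\to\delta$, the largest limit rate is exactly $1-\delta-1/A(q)$. It is
attained by curves.
\end{cor}

\begin{proof}
In this range, the maximum in Theorem \ref{main} is its first term. Conversely,
take curves with $g\to\infty$ and $N/g\to A(q)$, all their rational points, and
line bundles of degree $\lfloor(1-\delta)N\rfloor$. By Riemann--Roch,
$\deg\L-1\leq z^*\leq\deg\L$ and $k\geq\deg\L+1-g$.
\end{proof}

\begin{cor}\label{rational}
In Theorem \ref{main}, we have $R\leq(1-\delta)/2$ in each of the following cases.
\begin{enumerate}[(i)]
\item The varieties dominate no curve of positive genus. This holds for rational
varieties.
\item The images $Y$ have dimension at least $2$ and are not covered by rational
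curves.
\end{enumerate}
\end{cor}

\begin{proof}
If $R>(1-\delta)/2$, then Theorem \ref{finite} applies for large $n$, with
$g\to\infty$. This contradicts either assumption.
\end{proof}

\begin{rem}
For curves, Theorem \ref{main} follows at once from the theorems of Riemann--Roch
and Clifford. Limits of this kind for codes on curves appear in \cite{PSW} and, by
way of Castelnuovo's bound, in the work of Ben-Aroya and Ta-Shma \cite{BT}.
\end{rem}

\begin{rem}
The condition $m=o(n)$ cannot be dropped. Take $X=\P^{k-1}$ and $\L=\O(1)$. A form
of degree $t$ vanishing to order $t$ at $P$ defines a cone with vertex $P$. So a
stable zero set lies in a hyperplane, and $d^*=d$. Every code with pairwise
independent coordinates arises in this way. This includes random codes on the
Gilbert--Varshamov bound, which violate (\ref{intromain}) for small $\delta$.
\end{rem}

\subsection{The degree of a variety carrying a good code}
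From now on, $\delta$ refers to the true minimum distance.

\begin{thm}\label{thmdegree}
Consider a sequence of triples over $\F_q$ with $m=o(n)$, $k/n\to R>0$ and
$d/n\to\delta>0$. Then
$$
\liminf\frac Dk\geq\min\left\{2,\ 1+\frac1{(1-\delta)A(q)}\right\}.
$$
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that $D/k\to c<2$. Fix $e\geq3$ such that
$(1/2+1/e)c<1$. Theorem \ref{finite} applies for large $n$, and $\lambda\to\infty$.
From $2g<\lambda\leq g+Nz/n$ we get $N\geq\lambda/2\to\infty$. Then (\ref{ihara})
gives $\lambda/g\leq1+(1-\delta)A(q)+o(1)$. Since $g/\lambda\leq1-1/c+o(1)$, we
obtain
$$
\frac1c\leq1-\frac1{1+(1-\delta)A(q)},
$$
which is the required inequality.
\end{proof}

This limits every distance estimate, stable or not, which does not exceed $n-D$.
If such an estimate proves a relative distance $\delta_0>0$, then
$\delta\geq\delta_0$ and $\limsup D/n\leq1-\delta_0$. So either
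$R\leq(1-\delta_0)/2$, or
$$
R\leq1-\delta_0-\frac1{A(q)}+\frac1{A(q)\,\big(1+(1-\delta_0)A(q)\big)} .
$$

\subsection{Surfaces and the Weil bound}

\begin{thm}\label{thmgenus}
Consider a sequence of triples over $\F_q$ in which $X$ is a smooth surface and
$|\L|$ contains an integral curve over $\Fb$, of arithmetic genus $\pi$. If
$k/n\to R>0$ and $d/n\to\delta>0$, then
$$
\liminf\frac\pi k\geq\min\left\{1,\ \frac1{2(1-\delta)A(q)}\right\}.
$$
\end{thm}

\begin{proof}
We may assume that $\pi/k\to c<1$. Fix $e\geq3$ such that $c(e+2)/(e-2)<1$. Let $H$
be the integral curve. It moves since $k\geq2$, so it is nef. By Lemma
\ref{cliffsurf}, $H^2\geq k-2\to\infty$. If $K_X.H\geq-2H^2/e$, then
$H^2\leq2\pi e/(e-2)$ by adjunction, and the same lemma gives
$k\leq2+\pi(e+2)/(e-2)$. This is false for large $n$. So Lemma \ref{ruling} applies
to $X_{\Fb}$ and $H$.

By part (\ref{r3}) of that lemma, the ruling contracts the general fibres of its
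Galois conjugates. It is therefore Galois invariant, and descends to a morphism
$f:X\to B$ over $\F_q$. Let $g$ be the genus of $B$ and $N=\sharp B(\F_q)$. By part
(\ref{r2}) and adjunction, $\pi\geq1+a(g-1)$.

The bundle $f_*\L$ has rank $a+1$. Set $j=\lfloor(k-1)/(a+1)\rfloor$. Any $j$
rational fibres lie in the zero locus of a nonzero element of $V$. As $d>0$, we get
$j<N$ and $z\geq nj/N$. Hence $N\to\infty$, and by (\ref{ihara}),
$$
\pi\geq\frac{aN}{A(q)+o(1)}\geq\frac{aj}{(1-\delta)A(q)+o(1)} .
$$
Finally, $aj\geq(k-1)/2-e$.
\end{proof}

Suppose that one proves $d\geq n-u$ by going through the members of $|\L|$, and
that one applies the Aubry--Perret bound to the geometrically integral ones. Then
$u\geq\pi\lfloor2\sqrt q\rfloor$, however small the Picard number is and however
the reducible members are treated.

\begin{cor}\label{weil}
In the situation of Theorem \ref{thmgenus}, assume that $d\geq n-u$, where
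$u\geq\pi\lfloor2\sqrt q\rfloor$ and $(n-u)/n\to\delta_0>0$. Then
$$
R\leq\frac{1}{\lfloor2\sqrt q\rfloor}\max\big\{1-\delta_0,\ 2A(q)(1-\delta_0)^2\big\}
\leq\max\left\{\frac{1-\delta_0}{\lfloor2\sqrt q\rfloor},\ (1-\delta_0)^2\right\}.
$$
\end{cor}

\begin{proof}
We have $\delta\geq\delta_0$ and
$1-\delta_0\geq\lfloor2\sqrt q\rfloor\,R\,\liminf\pi/k$. Apply Theorem
\ref{thmgenus}, and then use $2A(q)\leq2\sqrt q-2<\lfloor2\sqrt q\rfloor$.
\end{proof}

Table \ref{tab} shows these results at relative distance $1/2$. The third column is
the exact optimum of Corollary \ref{optimal}. The last two columns are upper
bounds, and both lie below the Gilbert--Varshamov rate.

\begin{table}[!h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & Gilbert-- & Stable distance, & Stable distance, & Weil bound\\
 & Varshamov & all varieties & rational varieties & on surfaces\\
\hline
49 & 0.325 & 0.333 & 0.250 & 0.214\\
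\hline
64 & 0.335 & 0.357 & 0.250 & 0.219\\
\hline
256 & 0.375 & 0.433 & 0.250 & 0.234\\
\hline
\end{tabular}
\medbreak
\caption{Asymptotic rates at relative distance $1/2$, rounded.}
\label{tab}
\end{table}

\subsection{A remark on what remains open}\label{limits}
We do not prove that (\ref{tvz}) is optimal for the true minimum distance. By
\cite{PSW}, that would be a statement about all linear codes. Estimates which use
information specific to the sections of $\L$ itself, such as Hansen's bound by
auxiliary curves \cite{hansen}, need not be bounds for $d^*$. Theorem \ref{main}
does not apply to them, although Theorems \ref{thmdegree} and \ref{thmgenus} still
constrain the varieties.

For $\delta>1-2/A(q)$, the bound $R\leq(1-\delta)/2$ is not claimed to be sharp.
In particular, we do not determine the optimum for any $\delta$ when $A(q)\leq2$.
This is the only range in which a surface could have a better rate than curves for
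a given stable distance.

\end{document}
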